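\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\newtheorem{Ex}{Example}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dd}{\mathrm{d}}

\title{Closed conformal Killing--Yano tensors in arbitrary signature:
normal forms and uniqueness of the Kerr--NUT--(A)dS metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We apply the pencil of contravariant metrics attached to a geodesically
compatible Nijenhuis operator to a problem about hidden symmetries of black
holes: describe all metrics that admit a closed conformal Killing--Yano tensor
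of degree two. The answer was known for positive definite metrics and for
four-dimensional space-times. In every dimension $n\ge4$ and every signature we
find a normal form near generic points, which reduces the problem to tensors
with constant eigenvalues. For principal tensors in any signature, and for
arbitrary tensors in Lorentzian signature, the classification is complete and
explicit. We also find all Einstein metrics with a principal tensor. They are
the Kerr--NUT--(A)dS metrics and one further Ricci-flat family, in which an
eigenvalue has null gradient.
\end{abstract}

{\bf MSC classes:} 53B30, 53B20, 53C25, 53C50, 37J35, 83C20, 83C57

\tableofcontents

\section{Introduction}

The Kerr metric and its higher-dimensional relatives, the Kerr--NUT--(A)dS
metrics \cite{CLP}, carry a closed conformal Killing--Yano tensor. This single
tensor, called {\it principal}, accounts for the integrability of their
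geodesic flows and for separation of variables in field equations; see the
review \cite{FKK1}. Which other metrics carry such a tensor? For positive
definite metrics this was answered in \cite{HOY1,KFK,HOY2}. Those proofs
diagonalise the tensor and normalise the gradients of its eigenvalues. In
Lorentzian signature, which is the one of physical interest, both steps may
fail. Frolov, Krtou\v s and Kubiz\v n\'ak \cite{FKK2} showed that the answer
then changes: there are further metrics, in which an eigenvalue has null
gradient. To the best of our knowledge, the classification of indefinite
metrics with a principal tensor has remained open in all dimensions $n\ge5$.

We solve this problem with an idea of Bolsinov, Konyaev and Matveev
\cite{BKM}. They take a flat metric $g$ and a geodesically compatible operator
$L$, treat $L$ as the primary object, and study all the contravariant metrics
$f(L)g^{-1}$ together. On this pencil the curvature is linear in $f$, so
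curvature conditions can be solved by polynomial interpolation at the
eigenvalues of $L$. The Killing--Yano equation differs from the equation of
geodesic compatibility by one sign. We show that a space-time with a closed
conformal Killing--Yano tensor $h$ fibres over such a pencil, with $L$ induced
by $h^2$. Nothing prevents a contravariant metric from degenerating, and null
eigenvalues correspond exactly to the degenerate members of the pencil. So they
need no separate treatment, either in the normal form (Theorem~\ref{th:normal})
or in the Einstein equations (Theorem~\ref{th:einstein}).

We do not assume that $h$ is principal, invertible or diagonalisable. It turns
out that Jordan blocks occur only for constant eigenvalues
(Theorem~\ref{th:spectrum}). The part of the structure belonging to these
eigenvalues is analysed in Theorems~\ref{th:block} and~\ref{th:rank2}. This
gives the full list in Lorentzian signature (Corollary~\ref{cor:lorentz}).
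Remark~\ref{rem:left} says what is left for other signatures.

\section{Basic definitions and main results}\label{sec:main}

All objects are smooth and all considerations are local. Unless stated
otherwise, $g$ is a metric of any signature on a manifold $M$ of dimension
$n\ge4$. We identify bivectors with skew-adjoint operators by
$(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y$. A {\it closed conformal Killing--Yano tensor}
is a skew-adjoint operator $h$ such that
\begin{equation}\label{cky}
\nabla_Xh=X\wedge\xi\qquad\text{for all }X
\end{equation}
with some vector field $\xi$. Taking a trace shows that $\xi$ is determined by
$g$ and $h$. The $2$-form $\omega=g(h\,\cdot,\cdot)$ is closed. For comparison,
a self-adjoint operator $L$ is geodesically compatible with $g$ if
$\nabla_XL=X\otimes\zeta^\flat+\zeta\otimes X^\flat$ for some $\zeta$.

We call a point {\it generic} if near it the Jordan type of $h$ is constant and
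every eigenvalue is either constant or has nowhere vanishing differential.
Generic points form an open dense set. The tensor $h$ is {\it principal} if it
has $\lfloor n/2\rfloor$ different pairs $\pm\lambda$ of non-constant
eigenvalues. When eigenvalues are not real, we complexify the tangent bundle.

\begin{Th}\label{th:spectrum}
Let $h$ satisfy \eqref{cky} and have rank at least $4$. Then near a generic
point the following holds.
\begin{enumerate}
\item $\xi$ is a Killing field, and $\nabla\xi$ commutes with $h$.
\item The non-constant eigenvalues $\pm\sqrt{y_1},\dots,\pm\sqrt{y_m}$ of $h$
are non-zero and algebraically simple. Let $\Pi_\mu=\ker(h^2-y_\mu)$, and let
$F$ be the orthogonal complement of these planes. The components of $\xi$ in
$\Pi_\mu$ and $F$ satisfy
\begin{equation}\label{grad}
\grad y_\mu=-2h\xi_\mu,\qquad h\xi_F=0 .
\end{equation}
\item Put $P(\tau)=\prod_\mu(\tau-y_\mu)$. The vector fields
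\begin{equation}\label{tower}
K(\tau)=P(\tau)(\tau-h^2)^{-1}\xi
=\sum_\mu\frac{P(\tau)}{\tau-y_\mu}\,\xi_\mu+\frac{P(\tau)}{\tau}\,\xi_F
\end{equation}
commute with each other and preserve $g$ and $h$.
\end{enumerate}
\end{Th}

In definite signature these facts go back to \cite{KFK,HOY2}, and the fields
\eqref{tower} are the Killing tower of \cite{FKK1}. The second statement has no
analogue for geodesically compatible operators, whose non-constant eigenvalues
can have Jordan blocks of any size \cite{BM}. It does have one in c-projective
geometry \cite{BMR}, and the shape of our normal form is modelled on that paper
and on \cite{HOY2}.

A {\it constant block} is a manifold $N$ of any dimension $\ge0$ with a
solution $(g_c,h_c,\xi_c)$ of \eqref{cky} such that $h_c$ has constant
eigenvalues, $h_c\xi_c=0$ and $\xi_c$ is a Killing field. (If $\dim N=1$, then
$\xi_c$ is part of the data.) The main example is a parallel $h_c$ with
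$\xi_c=0$. On a constant block the forms $g_c(h_c^{2k+1}\cdot,\cdot)$ are
closed, see \eqref{powers} below. Choose $1$-forms $\alpha_0,\dots,\alpha_{m-1}$
on $N$ with
\begin{equation}\label{alpha}
\dd\alpha_k=-2\,g_c(h_c^{2k+1}\cdot,\cdot).
\end{equation}

We now describe the model. Add to $N$ the coordinates $y_1,\dots,y_m$ and
$\psi_0,\dots,\psi_{m-1}$. The $y_\mu$ must be non-zero, pairwise different and
outside the spectrum of $h_c^2$. Put $U_\mu=\prod_{\nu\ne\mu}(y_\mu-y_\nu)$.
Lift vectors on $N$ by $\tilde X=X-\sum_k\alpha_k(X)\partial_{\psi_k}$, let $F$
be the distribution of all lifts, and let $\Pi_\mu$ be spanned by
\begin{equation}\label{DZ}
D_\mu=\partial_{y_\mu},\qquad
Z_\mu=\sum_{k=0}^{m-1}y_\mu^k\,\partial_{\psi_k}+\frac1{y_\mu}\,\tilde\xi_c .
\end{equation}
Take functions $a_\mu,b_\mu,f_\mu$ of the single variable $y_\mu$ with
$4y_\mu(b_\mu^2-a_\mu f_\mu)=1$. Declare $\Pi_1,\dots,\Pi_m,F$ to be orthogonal
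and $h$-invariant, and set, using the basis $D_\mu,Z_\mu$ in $\Pi_\mu$,
\begin{equation}\label{model}
\begin{gathered}
g|_{\Pi_\mu}=U_\mu\begin{pmatrix}a_\mu&b_\mu\\ b_\mu&f_\mu\end{pmatrix},\qquad
\omega(D_\mu,Z_\mu)=\tfrac12U_\mu,\\
g(\tilde X,\tilde Y)=g_c\bigl(P(h_c^2)X,Y\bigr),\qquad
h\tilde X=\widetilde{h_cX}.
\end{gathered}
\end{equation}
Some of the $y_\mu$ may form complex conjugate pairs. Their functions are then
holomorphic and conjugate to each other, so that $g$ and $h$ are real.

\begin{Th}\label{th:normal}
The pair \eqref{model} satisfies \eqref{cky}. Conversely, every solution of
\eqref{cky} of rank at least $4$ has the form \eqref{model} near a generic
point. Moreover, for each $\mu$ one can achieve one of the normalisations
\begin{equation}\label{gauge}
b_\mu=0,\ \ a_\mu=-\frac1{4y_\mu f_\mu}\qquad\text{or}\qquad
a_\mu=0,\ \ b_\mu=\frac1{2\sqrt{y_\mu}} .
\end{equation}
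The first is available where $f_\mu\neq0$, which is always so if $y_\mu<0$. The
second is available, for a suitable branch of the root, if $y_\mu$ is positive
or non-real.
\end{Th}

\begin{Rem}\label{rem:pencil}
The functions $y_\mu$ are the eigenvalues of $h^2$ on the span of their
gradients. On the $y$-space consider the flat metric
$g_{\rm LC}=\sum U_\mu\dd y_\mu^2$ and the geodesically compatible operator
$L=\operatorname{diag}(y_1,\dots,y_m)$. This is the main example of \cite{BKM}.
By \eqref{model}, the inverse metric $g^{-1}$ projects to
$$
-4\sum_\mu\frac{y_\mu f_\mu(y_\mu)}{U_\mu}\,\partial_{y_\mu}^2
=-4Lf(L)\,g_{\rm LC}^{-1},\qquad f(L):=\operatorname{diag}(f_\mu(y_\mu)).
$$
So $\grad y_\mu$ is null exactly where this member of the pencil degenerates in
the $\mu$-th direction. The second normalisation in \eqref{gauge} allows
$f_\mu$ to have any zero set. It covers both horizons and identically null
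gradients.
\end{Rem}

\begin{Ex}\label{ex:principal}
Let $h$ be principal, so that $N$ is a point or a line and we may take
$\alpha_k=0$. For a polynomial $p=\sum p_k\tau^k$ of degree less than $m$ write
$l[p]=\sum p_k\dd\psi_k$, and put $l_\mu=l[P(\tau)/(\tau-y_\mu)]$. If $n=2m$,
Theorem~\ref{th:normal} says that $\omega=\frac12\sum\dd y_\mu\wedge l_\mu$ and
$g=\sum g_\mu$, where
\begin{equation}\label{principal}
g_\mu=-\frac{U_\mu\,\dd y_\mu^2}{4y_\mu f_\mu}+\frac{f_\mu}{U_\mu}\,l_\mu^2
\qquad\text{or}\qquad
g_\mu=2\,\dd(\sqrt{y_\mu})\,l_\mu+\frac{f_\mu}{U_\mu}\,l_\mu^2 .
\end{equation}
If $n=2m+1$, then $g_c=\varepsilon\,\dd s^2$ and $\xi_c=\kappa\,\partial_s$ with
$\varepsilon=\pm1$ and $\kappa\in\mathbb R$, and $g$ has the additional summand
\begin{equation}\label{odd}
\frac{\varepsilon}{P(0)}\Bigl(P(0)\,\dd s+\kappa\,
l\bigl[(P(\tau)-P(0))/\tau\bigr]\Bigr)^2 .
\end{equation}
The first form in \eqref{principal} is that of \cite{HOY1,KFK}. The second is a
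Kerr--Schild form, cf.\ \cite{CL}. Metrics with null eigenvalues, such as those
found in \cite{FKK2}, have $f_\mu\equiv0$ for some $\mu$. The new statement is
that there are no other metrics with a principal tensor, in any signature.
\end{Ex}

Next we take the constant block apart.

\begin{Th}\label{th:block}
Let $h_B$ be a parallel invertible skew-adjoint operator on $(B,g_B)$, and let
$\dd\beta=-2g_B(h_B^{-1}\cdot,\cdot)$. Let $(N_0,g_0,h_0,\xi_0)$ be a constant
block with nilpotent $h_0$. On $B\times N_0$, declare the distribution
$\{X-\beta(X)\xi_0:\ X\in TB\}$ to be orthogonal to $TN_0$, and equip these two
distributions with $(g_B,h_B)$ and $(g_0,h_0)$. Together with $\xi_c=\xi_0$ this
is a constant block, and locally every constant block has this form. If $h_0=0$,
then either $\xi_0=0$ and $g_0$ is arbitrary, or $N_0$ is a line.
\end{Th}

Tensors of rank two behave differently, as $\xi$ need not be a Killing field.
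In Lorentzian dimension four, both this case and the case of rank four are due
to Dietz and R\"udiger \cite{DR} and Taxiarchis \cite{Tax}. The warped products
in the next theorem are well known examples in all dimensions.

\begin{Th}\label{th:rank2}
Near a generic point, the solutions of \eqref{cky} of rank $2$ are exactly the
following.
\begin{enumerate}
\item If $h$ is not nilpotent, then $g=g_2+r^2g'$ is a warped product over a
surface with metric $g_2$ and area form $\mathrm{vol}_2$, and
$\omega=r\,\mathrm{vol}_2$.
\item If $h$ is nilpotent and $h^2\neq0$, then, with $\varepsilon=\pm1$,
\begin{equation}\label{null}
\begin{gathered}
g=\varepsilon\,\dd z^2+w(u,z)^2\bigl(2\,\dd u\,\dd v
+\gamma_{ij}(u,x)\,\dd x^i\dd x^j\bigr)+H(u,z,x)\,\dd u^2,\\
\omega=\varepsilon w^2\,\dd z\wedge\dd u,\qquad
\xi=-(\partial_z\log w)\,\partial_v .
\end{gathered}
\end{equation}
This also holds for $n=3$. The field $\xi$ is Killing if and only if
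$\partial_z\log w$ is constant.
\item If $h^2=0$, then $h$ is parallel.
\end{enumerate}
\end{Th}

\begin{Cor}\label{cor:lorentz}
Let $g$ be Lorentzian and let $h\ne0$ satisfy \eqref{cky}. Near a generic point,
either $(g,h)$ is given by item 1 or 2 of Theorem~\ref{th:rank2}, or it is given
by Theorems~\ref{th:normal} and~\ref{th:block} with the following data.
\begin{itemize}
\item All $y_\mu$ are real, and at most one is positive.
\item $B$ is a product of definite K\"ahler manifolds and at most one Lorentzian
surface. On each factor, $h_B$ is a non-zero constant multiple of the complex or
para-complex structure.
\item $N_0$ is any metric with $h_0=0$ and $\xi_0=0$, or a line, or is given by
\eqref{null} with constant $\partial_z\log w$.
\end{itemize}
\end{Cor}

Our last theorem extends the uniqueness theorem of \cite{HOY1,KFK} to all
signatures. When no $f_\mu$ vanishes, the Einstein condition was solved in
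\cite{HHOY}.

\begin{Th}\label{th:einstein}
Let $h$ be principal. Then the metric \eqref{principal}, \eqref{odd} satisfies
$\Ric=\Lambda g$ if and only if there are constants $\beta_\mu$ and a polynomial
$A(\tau)=\frac{\Lambda}{n-1}\tau^m+(\text{lower terms})$ such that
$$
f_\mu=A(y_\mu)+\beta_\mu\sqrt{y_\mu}\quad(n=2m),\qquad
f_\mu=A(y_\mu)+\beta_\mu+\frac{\varepsilon\kappa^2}{y_\mu}\quad(n=2m+1).
$$
\end{Th}

If no $f_\mu$ is identically zero, these are the real forms of the
Kerr--NUT--(A)dS metrics, with $\kappa=0$ as a limiting case. If some $f_\mu$
vanishes identically, comparing powers of $y_\mu$ gives the following.

\begin{Cor}\label{cor:null}
An Einstein metric with a principal tensor, one of whose eigenvalues has null
gradient on an open set, is Ricci-flat there. It is given by
$f_\nu=\beta_\nu\sqrt{y_\nu}$ if $n$ is even, and by $f_\nu=\beta_\nu$,
$\kappa=0$ if $n$ is odd, where at least one $\beta_\nu$ is zero.
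\end{Cor}

\begin{Rem}\label{rem:left}
If $\ker h$ is non-degenerate, for instance if $h$ is invertible, then $h_0=0$.
Our theorems then express $(g,h)$, in any signature, through functions of one
variable and parallel tensors. When both indices of $g$ are at least two, two
ingredients remain for which we give no coordinate normal form: parallel
operators with Jordan blocks, and nilpotent constant blocks of rank at least
$4$. Neither occurs for principal tensors or in Lorentzian signature.
\end{Rem}

\section{Proof of Theorem \ref{th:spectrum}}

Put $SX=\nabla_X\xi$, and view the curvature as the self-adjoint operator
$R(X\wedge Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ on $\mathfrak{so}(g)$. The
Ricci identity for \eqref{cky} is $[h,R(X\wedge Y)]=SX\wedge Y+X\wedge SY$. In
other words,
\begin{equation}\label{ricci}
\ad_h\circ R=\hat S,\qquad\text{where}\quad\hat S(Z)=SZ+ZS^* .
\end{equation}
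This is the skew counterpart of the commutator relation between $R$ and $L$
used in \cite{BKM}. The first statement of the theorem is an algebraic
consequence of it.

\begin{Lemma}\label{lem:killing}
If $\operatorname{rank}h\ge4$, then $S^*=-S$ and $[S,h]=0$.
\end{Lemma}

\begin{proof}
The adjoint of \eqref{ricci} is $R\circ\ad_h=-\widehat{S^*}$. Applying it to $h$
gives $S^*h+hS=0$. Computing $\ad_h\circ R\circ\ad_h$ in two ways gives
$\hat S\circ\ad_h+\ad_h\circ\widehat{S^*}=0$. With $\Sigma=S+S^*$ and
$T=Sh+hS^*=\Sigma h+h\Sigma$, this reads
\begin{equation}\label{TZ}
TZ-ZT+hZ\Sigma-\Sigma Zh=0\qquad\text{for all }Z\in\mathfrak{so}(g).
\end{equation}
For dual bases $e_i,e^i$ and any operators $A,C$ we have
$\sum_iA(X\wedge e_i)Ce^i=(\tr C)AX-AC^*X$. Contracting \eqref{TZ} in this way
yields $(n-2)T+(\tr\Sigma)h-h\Sigma-\Sigma h=0$. Hence $T=ch$, where
$(n-3)c=-\tr\Sigma$.

Put $\Sigma'=\Sigma+c\Id$. For $Z=X\wedge Y$, equation \eqref{TZ} becomes
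\begin{equation}\label{wedge}
hX\wedge\Sigma'Y+\Sigma'X\wedge hY=0 .
\end{equation}
Therefore $hX\wedge\Sigma'X\wedge hY=0$ for all $Y$. As the rank of $h$ exceeds
$2$, we get $\Sigma'X\wedge hX=0$. Polarise this identity and add it to
\eqref{wedge}. The result is $\Sigma'X\wedge hY=0$ for all $X,Y$, so
$\Sigma'=0$. Then $(n-3)c=nc$, whence $c=0$, $\Sigma=0$ and $[S,h]=T=0$.
\end{proof}

Let $G_t=(t-h)^{-1}$, so that $G_t^*=-G_{-t}$. Put $u_t=G_t\xi$ and
$\Phi_t=g(u_t,\xi)=-\Phi_{-t}$. Differentiating with the help of \eqref{cky}, we
obtain
\begin{align}
\grad\log\det(t-h)&=u_t+u_{-t}=2h(t^2-h^2)^{-1}\xi,\label{logdet}\\
\nabla_Xu_t&=G_t(\Phi_t+S)X-g(X,u_t)\,u_t.\label{nablau}
\end{align}
Denote by $E_\lambda$ the generalised eigenspaces of $h$, and by
$\xi_{(\lambda)}$ the component of $\xi$ in $E_\lambda$. For $\lambda\ne0$ the
spaces $E_\lambda$ and $E_{-\lambda}$ are isotropic and dual to each other. Near
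a generic point $\lambda$ does not meet $-\lambda$ unless it vanishes
identically. So non-constant eigenvalues are non-zero.

The left hand side of \eqref{logdet} is
$-\sum k_\lambda\grad\lambda/(t-\lambda)$, where $k_\lambda=\dim E_\lambda$.
Comparing principal parts at $t=\lambda\neq0$ and at $t=0$, we find
\begin{equation}\label{poles}
h\xi_{(\lambda)}=\lambda\xi_{(\lambda)},\qquad
k_\lambda\grad\lambda=\xi_{(-\lambda)}-\xi_{(\lambda)},\qquad h\xi_{(0)}=0 .
\end{equation}
No assumption on the rank is used here. In particular, $\xi_{(\lambda)}=0$ for
constant $\lambda\neq0$.

Let $\lambda$ be non-constant. Replacing it by $-\lambda$ if necessary, we may
assume that $\xi_{(\lambda)}\neq0$. Choose $X\in E_{-\lambda}$ with
$g(X,\xi_{(\lambda)})=1$. Then $X(\lambda)=-1/k_\lambda$ by \eqref{poles}. Now
compare the coefficients of $(t-\lambda)^{-2}$ in \eqref{nablau}. By
\eqref{poles}, $u_t$ and $\Phi_t$ have at most simple poles at $\lambda$. By
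Lemma~\ref{lem:killing}, $SX\in E_{-\lambda}$, and $G_t$ is regular on this
space at $t=\lambda$. What remains is
$X(\lambda)\xi_{(\lambda)}=-\xi_{(\lambda)}$. Thus $k_\lambda=1$, and
\eqref{grad} follows from \eqref{poles}.

Finally, $\det(t-h)$ is $P(t^2)$ times a constant polynomial, and
$2t\,K(t^2)=P(t^2)(u_t-u_{-t})$. By \eqref{logdet} and \eqref{nablau},
$$
2t\,\nabla K(t^2)=P(t^2)\bigl(\Phi_t(G_t+G_{-t})+(G_t-G_{-t})S
+u_t\wedge u_{-t}\bigr).
$$
All three terms are skew-adjoint, so $K(\tau)$ is a Killing field. By
\eqref{logdet}, $\omega(K(\tau),\cdot)=\frac12\dd P(\tau)$. Since $\omega$ is
closed, $K(\tau)$ preserves $\omega$, and hence $h$. It therefore preserves
every $K(\tau')$, because this field is constructed from $g$ and $h$.
Theorem~\ref{th:spectrum} is proved.

\section{Proof of Theorem \ref{th:normal}}

We first rewrite \eqref{cky} in terms of Lie brackets. This will serve both
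directions of the theorem.

Let $h$ be any skew-adjoint operator. Suppose that $TM$ is an orthogonal sum of
$h$-invariant subbundles $\Pi_1,\dots,\Pi_m,F$, which we call {\it summands}.
Suppose also that each $\Pi_\mu$ is a plane on which $h^2=y_\mu\Id$, where the
functions $y_\mu$ are non-zero, pairwise different and outside the spectrum of
$h^2|_F$. Put $y_{\Pi_\mu}=y_\mu$ and $y_F=0$. Define a rescaled metric on the
summands by
$$
\hat g|_{\Pi_\mu}=U_\mu^{-1}g,\qquad\hat g|_F=g\bigl(P(h^2)^{-1}\cdot,\cdot\bigr).
$$
A subscript $V$ denotes the projection to the summand $V$. For $X$ in another
summand and a section $Y$ of $V$, put $\delta_XY=[X,Y]_V$. This is tensorial in
$X$ and extends as a derivation to tensors on $V$. Let $\nabla^F$ be the
connection induced on $F$.

\begin{Lemma}\label{lem:criterion}
Let $\xi$ be a vector field with $h\xi_F=0$. Then \eqref{cky} is equivalent to
the following conditions, in which $V\ne V'$ are arbitrary summands:
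\begin{itemize}
\item[\rm(a)] $\grad y_\mu=-2h\xi_\mu$;
\item[\rm(b)] $[V,V']\subset V+V'$;
\item[\rm(c)] $\delta_X\hat g=0$ and $\delta_Xh=0$ on $V$, for $X\in V'$;
\item[\rm(d)] $[X,Y]_{V'}=-2\,g\bigl(h(y_{V'}-h^2)^{-1}X,Y\bigr)\,\xi_{V'}$ for
$X,Y\in V$;
\item[\rm(e)] $\nabla^F_Xh=X\wedge\xi_F$ on $F$, for $X\in F$.
\end{itemize}
\end{Lemma}

\begin{proof}
We examine the matrix blocks of the skew-adjoint operator
$\nabla_Xh-X\wedge\xi$. Its diagonal block on $\Pi_\mu$ is a multiple of $h$.
Multiplying by $h$ and taking the trace gives $X(y_\mu)+2g(h\xi_\mu,X)$. So this
block vanishes if and only if (a) holds. We assume (a) from now on.

Of two different summands at least one is a plane. Let $Y$ be a section of
$\Pi_\mu$ with $hY=\lambda Y$, and let $V\ne\Pi_\mu$. The off-diagonal blocks
vanish if and only if, for all such $Y$ and $V$,
\begin{equation}\label{off}
(\nabla_XY)_V=(\lambda-h)^{-1}\bigl(g(\xi,Y)X_V-g(X,Y)\xi_V\bigr).
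\end{equation}
When $X$ lies in a third summand, this says that $g(\nabla_XY,Z)=0$ for vectors
from three different summands. By the Koszul formula, that is equivalent to (b).
For the other $X$ we use $(\lambda-h)^{-1}=(\lambda+h)(y_\mu-h^2)^{-1}$ and
$h\xi_F=0$. Then \eqref{off} becomes the requirement that
\begin{equation}\label{sff}
(\nabla_XY)_{V'}=g\bigl((y_{V'}-h^2)^{-1}X,Y\bigr)\,h\xi_{V'}
-g\bigl(h(y_{V'}-h^2)^{-1}X,Y\bigr)\,\xi_{V'}
\end{equation}
for all $V\neq V'$ and $X,Y\in V$. The skew part of \eqref{sff} is (d). By (a),
its symmetric part is
\begin{equation}\label{sym}
\delta_Zg=Z(y_{V'})\,g\bigl((y_{V'}-h^2)^{-1}\cdot,\cdot\bigr)
\quad\text{on }V,\qquad Z\in V'.
\end{equation}

If $V$ is a plane, then \eqref{sym} means $\delta_Z\hat g=0$. In that case
$\delta_Zh$ is skew-adjoint, hence a multiple of $h$, and it vanishes because
$Z(y_V)=0$.

It remains to consider the diagonal block on $F$. For $X\in F$ it gives (e). For
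$X\in\Pi_\mu$ it gives $\nabla^F_Xh=0$. Now
$\delta_XY=\nabla^F_XY-(\nabla_YX)_F$ for $Y\in F$, and by \eqref{off} the
operator $Y\mapsto(\nabla_YX)_F$ commutes with $h$. So the condition is
$\delta_Xh=0$ on $F$. Given this, \eqref{sym} for $V=F$ is again
$\delta_Z\hat g=0$.
\end{proof}

If a connection satisfies \eqref{cky} and $h\xi=0$, then the Leibniz rule gives
\begin{equation}\label{powers}
\nabla_X(h^j)=h^{j-1}X\otimes\xi^\flat+(-1)^j\,\xi\otimes(h^{j-1}X)^\flat,
\qquad j\ge1 .
\end{equation}
For the Levi-Civita connection and odd $j$, it follows that
$g(h^j\cdot,\cdot)$ is closed.

The next lemma is a skew version of Sinjukov's transformation
$g\mapsto gL^{-1}$, which changes the connection by a term of rank one, see
\cite[\S3]{BKM}. In it the $y_\mu$ are fixed numbers, and
$q(\tau)=(P(\tau)-P(0))/\tau$.

\begin{Lemma}\label{lem:sinjukov}
Let $h_c$ be skew-adjoint on $(N,g_c)$, with $h_c\xi_c=0$. Assume that
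$P(0)\ne0$ and that $P(h_c^2)$ is invertible. Put
$$
g'=g_c(P(h_c^2)\cdot,\cdot),\qquad\xi'=\xi_c/P(0),\qquad W=h_c\,q(h_c^2).
$$
Let $\nabla'$ be the connection with $\nabla'g'=0$ and
\begin{equation}\label{torsion}
\nabla'_XY-\nabla'_YX=[X,Y]+2g_c(WX,Y)\,\xi'.
\end{equation}
Then $(g_c,h_c,\xi_c)$ satisfies \eqref{cky} if and only if
$\nabla'_Xh_c=X\wedge'\xi'$, where $\wedge'$ is formed with $g'$.
\end{Lemma}

\begin{proof}
Put $\Gamma_XY=g_c(WX,Y)\xi'$, and consider any two connections related by
$\nabla^2=\nabla^1+\Gamma$. Then $\nabla^1$ is torsion-free if and only if
$\nabla^2$ satisfies \eqref{torsion}. Since $h_cW=P(h_c^2)-P(0)$, we have
$[\Gamma_X,h_c]Z=g_c(X,Z)\xi_c-g'(X,Z)\xi'$. Also
$g'(\xi',\cdot)=g_c(\xi_c,\cdot)$. Hence
$$
\nabla^2_Xh_c-X\wedge'\xi'=\nabla^1_Xh_c-X\wedge\xi_c .
$$
Suppose that both sides vanish. Then \eqref{powers} gives
$\nabla^1_XP(h_c^2)=WX\otimes\xi_c^\flat+\xi_c\otimes(WX)^\flat$, and
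consequently $\nabla^2_Xg'=(\nabla^1_Xg_c)(P(h_c^2)\cdot,\cdot)$. For one
implication take $\nabla^1$ to be the Levi-Civita connection of $g_c$. For the
other take $\nabla^2=\nabla'$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{th:normal}]
In the model,
$$
hD_\mu=2y_\mu(b_\mu D_\mu-a_\mu Z_\mu),\qquad
hZ_\mu=2y_\mu(f_\mu D_\mu-b_\mu Z_\mu),
$$
so $h^2=y_\mu\Id$ on $\Pi_\mu$. Define $\xi$ by $\xi_\mu=Z_\mu/U_\mu$ and
$\xi_F=\tilde\xi_c/P(0)$. Condition (a) follows from
$\omega(D_\mu,Z_\mu)=\frac12U_\mu$. Both sides of
\begin{equation}\label{lagrange}
\sum_k\tau^k\partial_{\psi_k}
=\sum_\mu\frac{P(\tau)}{\tau-y_\mu}\,\xi_\mu+q(\tau)\,\xi_F
\end{equation}
have degree less than $m$ and agree at $\tau=y_1,\dots,y_m$. So they are equal,
and the field \eqref{tower} is
$K(\tau)=\sum\tau^k\partial_{\psi_k}+\tilde\xi_c/\tau$.

For $\mu\ne\nu$, the fields $D_\mu,Z_\mu$ commute with $D_\nu,Z_\nu$. Since
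$\dd\alpha_k(\xi_c,\cdot)=0$, we also have $[D_\mu,\tilde X]=0$ and
$[Z_\mu,\tilde X]=y_\mu^{-1}\widetilde{[\xi_c,X]}$. This proves (b). It also
proves (c): the metric $\hat g$ has components $a_\mu,b_\mu,f_\mu$ on $\Pi_\mu$
and equals $g_c$ on $F$, while $\xi_c$ preserves $g_c$ and $\omega_c$.

Next, $[D_\mu,Z_\mu]$ is the $\tau$-derivative of $K(\tau)$ at $y_\mu$. By
\eqref{tower}, its component in a summand $V'\ne\Pi_\mu$ is
$U_\mu\,\xi_{V'}/(y_\mu-y_{V'})$. This is (d) for $V=\Pi_\mu$.

Finally,
$[\tilde X,\tilde Y]=\widetilde{[X,Y]}-\sum\dd\alpha_k(X,Y)\partial_{\psi_k}$.
Substitute \eqref{alpha} and use \eqref{lagrange} with $\tau=h_c^2$. We obtain
\begin{equation}\label{bracket}
[\tilde X,\tilde Y]=\widetilde{[X,Y]}+2g_c(WX,Y)\,\xi_F
-2\sum_\mu g\bigl(h(y_\mu-h^2)^{-1}\tilde X,\tilde Y\bigr)\,\xi_\mu .
\end{equation}
This is (d) for $V=F$. The $y_\mu$ are constant along $F$. So \eqref{bracket}
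also shows that, on lifts, $\nabla^F$ is the connection $\nabla'$ of
Lemma~\ref{lem:sinjukov}. That lemma gives (e).
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{th:normal}]
By Theorem~\ref{th:spectrum}, Lemma~\ref{lem:criterion} applies, and (a)--(e)
hold. If $m=0$, then $M$ is itself a constant block, so let $m\ge1$. Write
$$
K(\tau)=\sum_{k=0}^{m-1}\tau^kK_k+K_*/\tau,\qquad K_*=P(0)\xi_F .
$$
Put $Z_\mu=K(y_\mu)=U_\mu\xi_\mu$ and $f_\mu=\hat g(Z_\mu,Z_\mu)$. By (a),
$Z_\mu\neq0$, and on $\Pi_\mu$ we have
\begin{equation}\label{Zchar}
2\hat g(hZ_\mu,\cdot)=-\dd y_\mu .
\end{equation}

Choose $D_\mu\in\Pi_\mu$ with $\dd y_\mu(D_\mu)=1$ in one of two ways. If
$f_\mu\ne0$, we may take $D_\mu\perp Z_\mu$. This is always possible for
$y_\mu<0$, since the plane $\Pi_\mu$ is then definite. If $y_\mu$ is positive or
non-real, we may take for $D_\mu$ an eigenvector of $h$, because $\dd y_\mu$
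does not vanish on both eigenlines. We then denote its eigenvalue by
$\sqrt{y_\mu}$. For conjugate indices we make conjugate choices. By
\eqref{Zchar}, $\omega(D_\mu,Z_\mu)=\frac12U_\mu$. Together with $h^2=y_\mu\Id$,
this shows that $a_\mu=\hat g(D_\mu,D_\mu)$ and $b_\mu=\hat g(D_\mu,Z_\mu)$ are
given by \eqref{gauge}.

Let $X$ be a section of a summand other than $\Pi_\mu$. Then $X(y_\mu)=0$, so
$\delta_X$ annihilates $\dd y_\mu|_{\Pi_\mu}$. By (c) it also annihilates
$\hat g$ and $h$ on $\Pi_\mu$. These three tensors determine $Z_\mu$ and
$D_\mu$, so
$$
\delta_XZ_\mu=\delta_XD_\mu=0,\qquad X(f_\mu)=0 .
$$
The fields $K_k$ and $K_*$ preserve $g$ and $h$, and therefore preserve $D_\mu$
and $f_\mu$. In particular $Z_\mu(f_\mu)=0$. Thus $f_\mu$ is a function of
$y_\mu$ alone, holomorphic if $y_\mu$ is non-real. Combining $\delta_XD_\mu=0$
with (b), we get
$$
[D_\mu,D_\nu]=0,\qquad[D_\mu,F]\subset F .
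$$

So $D_1,\dots,D_m,K_0,\dots,K_{m-1}$ commute and preserve $F$. By \eqref{tower}
they span a complement to $F$. Take a submanifold $N$ of dimension $n-2m$ that
is transversal to these fields and lies in a level set of $y$. Their flows
(those of the real and imaginary parts, for non-real $y_\mu$) give coordinates
in which $D_\mu=\partial_{y_\mu}$ and $K_k=\partial_{\psi_k}$. As $F$ is
invariant, it is the kernel of the forms $\dd y_\mu$ and $\dd\psi_k+\alpha_k$,
where the $\alpha_k$ are $1$-forms on $N$.

The tensors $\hat g|_F$, $h|_F$ and $K_*$ are invariant under the same flows;
for the $D_\mu$ we use (c). They descend to tensors $g_c$, $h_c$, $\xi_c$ on
$N$. We have arrived at \eqref{DZ} and \eqref{model}. The operator $h_c$ has
constant eigenvalues and $h_c\xi_c=0$. The field $\xi_c$ preserves $g_c$,
because $K_*$ preserves $\hat g|_F$.

The projections of the $K_k$ to $\bigoplus\Pi_\mu$ are linearly independent.
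Hence (d) for $V=F$ determines the forms $\dd\alpha_k$. By the computation that
led to \eqref{bracket}, they are given by \eqref{alpha}. Now \eqref{bracket},
(e) and Lemma~\ref{lem:sinjukov} show that $(g_c,h_c,\xi_c)$ satisfies
\eqref{cky}. So $N$ is a constant block, and Theorem~\ref{th:normal} is proved.
\end{proof}

\section{Proofs of Theorems \ref{th:block} and \ref{th:rank2} and of
Corollary \ref{cor:lorentz}}

\begin{proof}[Proof of Theorem \ref{th:block}]
We omit the subscript $c$. Suppose that $TN=E\oplus E_0$ is an orthogonal
splitting, $h$ is invertible on $E$ and nilpotent on $E_0$, and $h\xi=0$. We use
$\delta$ for this splitting. Put $A_XY=(\nabla_XY)_{E_0}$ for $Y\in E$. The
off-diagonal block of \eqref{cky} is $A_XhY-hA_XY=-g(X,Y)\xi$. The spectra of
$h$ on $E$ and $E_0$ are disjoint, so it has the unique solution
$$
A_XY=g(h^{-1}X_E,Y)\,\xi .
$$
Separating symmetric and skew parts, we see that this is equivalent to three
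conditions:
\begin{itemize}
\item $E_0$ is integrable;
\item $\delta g=0$ on both distributions;
\item $[X,Y]_{E_0}=2g(h^{-1}X,Y)\xi$ for $X,Y\in E$.
\end{itemize}
Assume them. For $Y\in E$ and $Z\in E_0$ we then have $(\nabla_ZY)_{E_0}=0$ and
$(\nabla_YZ)_E=-g(\xi,Z)h^{-1}Y$. Therefore the diagonal blocks of \eqref{cky}
amount to three further conditions:
\begin{itemize}
\item $\delta h=0$ on both distributions;
\item the operator $h_B$ induced on the leaf space $(B,g_B)$ of $E_0$ is
parallel;
\item \eqref{cky} holds on the leaves.
\end{itemize}

In the model, the fields $\bar X=X-\beta(X)\xi_0$ satisfy
$[\bar X,\bar Y]=\overline{[X,Y]}-\dd\beta(X,Y)\xi_0$ and
$[\bar X,Z]=-\beta(X)[\xi_0,Z]$ for vector fields $Z$ on $N_0$. So all six
conditions hold, and $\xi_0$ is a Killing field.

Conversely, take a constant block. Let $\bar X$ be the section of $E$ that
projects to a vector field $X$ on $B$. The field $\xi$ preserves $E$ and is
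tangent to the leaves, so $[\xi,\bar X]=0$. Choose $\beta$ as in the theorem.
By the third condition, the fields $\bar X+\beta(X)\xi$ commute when $X$ runs
through the coordinate fields of $B$. They preserve the foliation and the
tensors $g$, $h$, $\xi$ on its leaves. Their flows identify $N$ with the model
$B\times N_0$.

If $h_0=0$, then \eqref{cky} on $N_0$ reads $X\wedge\xi_0=0$. This gives the
last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rank2}]
If $h$ is not nilpotent, then its image is a non-degenerate plane $\Pi_1$. We
apply Lemma~\ref{lem:criterion} with $m=1$ and $F=\ker h$. Since $\dim F\ge2$,
condition (e) means $\xi_F=0$. Then (d) says that $\Pi_1$ and $F$ are
integrable, and (a) says that $y_1$ is constant along $F$. Condition (c) says
that $g|_{\Pi_1}$ and $y_1^{-1}g|_F$ descend to the respective leaf spaces. This
is item 1, with $r^2=|y_1|$.

Let $h$ be nilpotent. Then $h\xi=0$ by \eqref{poles}. By \eqref{powers},
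\begin{equation}\label{square}
\nabla_X(h^2)=hX\otimes\xi^\flat+\xi\otimes(hX)^\flat .
\end{equation}
If $h^2=0$, this forces $\xi=0$, which is item 3.

Otherwise $h=k\wedge e$, where $k$ is null, $g(k,e)=0$ and
$g(e,e)=\varepsilon=\pm1$. Here $h^2=-\varepsilon\,k\otimes k^\flat$. Both sides
of \eqref{square} are symmetric products of two vectors, and the left one has
the factor $k$. Taking $X$ with $hX=e$, we see that $\xi=\varphi k$ for a
function $\varphi$. Substituting back, we find that \eqref{cky} is equivalent to
\begin{equation}\label{ke}
\nabla_Xk=-\varepsilon\varphi\,hX,\qquad
\nabla_Xe\equiv-\varphi\bigl(X-\varepsilon g(e,X)e\bigr)\pmod k .
\end{equation}

The first equation says that $k$ is a Killing field and that
$\dd k^\flat=-2\varepsilon\varphi\,e^\flat\wedge k^\flat$. Hence
$k^\flat=w^2\dd u$. The form $\omega=e^\flat\wedge k^\flat$ is closed, so
$\dd e^\flat\wedge\dd u=0$. After adding a multiple of $k$ to $e$, we get
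$e^\flat=\varepsilon\,\dd z$. Then $w=w(u,z)$, $\varphi=-\partial_z\log w$ and
$[k,e]=0$. Choose coordinates $u,z,v,x^i$ with $k=\partial_v$ and
$e=\partial_z$.

The bilinear form $\nabla e^\flat=\frac12\partial_zg$ is symmetric. So the
second equation of \eqref{ke} says that
$\partial_z\bigl(w^{-2}(g-\varepsilon\,\dd z^2)\bigr)$ is a multiple of
$\dd u^2$. This gives \eqref{null}, with an extra term
$2w^2A_i(u,x)\,\dd u\,\dd x^i$. That term is removed by the substitution
$x=x(u,x')$ with $\partial x^i/\partial u=-\gamma^{ij}A_j$. The same
computations show that \eqref{null} satisfies \eqref{ke}. Finally,
$\xi=\varphi k$ is a Killing field if and only if $\dd\varphi=0$. The argument
for item 2 used only $n\ge3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lorentz}]
A skew-adjoint operator on a Lorentzian vector space is an orthogonal sum of
rotations of definite planes, a zero operator, and at most one boost or null
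rotation $k\wedge e$. In particular, $h^2=0$ implies $h=0$. Also, the spectrum
of $h^2$ is real, with at most one positive eigenvalue, which has multiplicity
two. The operator $h_B$ is semisimple. So the eigendistributions of $h_B^2$ are
parallel and non-degenerate, and they split $B$ into the factors listed. The
operator $h_0$ is zero or a null rotation. These two cases are described by
Theorem~\ref{th:block} and by item 2 of Theorem~\ref{th:rank2}.
\end{proof}

\section{Proof of Theorem \ref{th:einstein}}

We show that the Ricci operator depends linearly on the functions $f_\mu$, and
then solve the Einstein equations by interpolation, following the method of
\cite[\S7]{BKM}. We never divide by $f_\mu$.

Put $d=\dim F\in\{0,1\}$ and $\partial_\mu=\partial/\partial y_\mu$. Put
$\bar f_\mu=f_\mu$ if $d=0$, and
$\bar f_\mu=f_\mu-\varepsilon\kappa^2/y_\mu$ if $d=1$. Summing the residues of
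$1/(\tau P(\tau))$ gives $\sum_\mu1/(y_\mu U_\mu)=-1/P(0)$. Therefore
\begin{equation}\label{Q}
Q:=g(\xi,\xi)=\sum_\mu\frac{\bar f_\mu}{U_\mu}.
\end{equation}
Each term of this sum, and hence $Q$, satisfies
\begin{equation}\label{epd}
(y_\mu-y_\nu)\,\partial_\mu\partial_\nu Q=\partial_\mu Q-\partial_\nu Q .
\end{equation}
By Lemma~\ref{lem:killing}, $S=s_\mu h$ on $\Pi_\mu$ for some functions $s_\mu$,
and $S=0$ on $F$. Since $\grad Q=-2S\xi=\sum s_\mu\grad y_\mu$, we have
$s_\mu=\partial_\mu Q$.

\begin{Lemma}\label{lem:ricci}
Put $\phi_\mu=2y_\mu\bar f_\mu'+(d-1)\bar f_\mu$. The Ricci operator acts on
$\Pi_\mu$ and, if $d=1$, on $F$ as multiplication by
$$
r_\mu=\partial_\mu\sum_\nu\frac{\phi_\nu}{U_\nu},\qquad
r_F=\sum_\nu\frac{\phi_\nu}{y_\nu U_\nu}.
$$
\end{Lemma}

\begin{proof}
Contracting \eqref{ricci} gives
$h\Ric X-\sum_iR(X\wedge e_i)he^i=(n-2)SX$. The sum is skew-adjoint in $X$ by
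the symmetries of $R$. So $h\Ric$ is skew-adjoint, that is, $\Ric$ commutes with
$h$. Being self-adjoint, $\Ric$ is then scalar on each summand.

Choose a section $Y$ of $\Pi_\mu$ with $hY=\lambda Y$ and $g(\xi,Y)=1$. This is
possible because $\xi_\mu\ne0$. By \eqref{grad}, $Y(y_\mu)=2\lambda$ and
$Y(\lambda)=1$. We have $SY=\sigma Y$ with $\sigma=s_\mu\lambda$. As $\tr S=0$,
the number $r_\mu=g(\Ric Y,\xi)$ is the trace of
$$
X\mapsto(\nabla_XS)Y=X(\sigma)Y+(\sigma-S)\nabla_XY .
$$
The $\Pi_\mu$-component of $\nabla_XY$ is proportional to the null vector $Y$,
so it does not contribute. The other components are given by \eqref{off}. Hence
\begin{align*}
r_\mu&=Y(\sigma)+\tr\Bigl((\sigma-S)(\lambda-h)^{-1}\big|_{\Pi_\mu^\perp}\Bigr)\\
&=2y_\mu\partial_\mu s_\mu+s_\mu
+2\sum_{\nu\ne\mu}\frac{y_\mu s_\mu-y_\nu s_\nu}{y_\mu-y_\nu}+d\,s_\mu .
\end{align*}
By \eqref{epd}, the fraction equals $s_\mu+y_\nu\partial_\nu s_\mu$. With
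$\mathcal E=\sum y_\nu\partial_\nu$ we obtain
$r_\mu=\partial_\mu\bigl(2\mathcal EQ+(2m-3+d)Q\bigr)$. The functions $U_\nu$
are homogeneous of degree $m-1$, and the formula for $r_\mu$ follows.

Let $d=1$, let $e$ span $F$, and let $Y\in\Pi_\mu$. By \eqref{ricci}, the
skew-adjoint operator $R(Y\wedge e)-s_\mu Y\wedge e$ commutes with $h$. It
therefore annihilates $e$. Thus $R(Y\wedge e)e=s_\mu g(e,e)Y$, and
$r_F=2\sum_\mu\partial_\mu Q$. The $U_\nu$ are invariant under a common shift of
all the $y_\mu$, so $r_F=2\sum_\nu\bar f_\nu'/U_\nu$, as claimed.
\end{proof}

Let $p(\tau)$ be the polynomial of degree less than $m$ with
$p(y_\nu)=\phi_\nu(y_\nu)$ for all $\nu$. Its coefficient of $\tau^{m-1}$ is
$\sum\phi_\nu/U_\nu$. The polynomial $\partial_\mu p$ vanishes at $y_\nu$ for
$\nu\ne\mu$, and its coefficient of $\tau^{m-1}$ is $r_\mu$. Hence
$$
\partial_\mu p=r_\mu\,\frac{P(\tau)}{\tau-y_\mu}=-r_\mu\,\partial_\mu P .
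$$
So all $r_\mu$ equal the constant $\Lambda$ if and only if $p+\Lambda P$ does
not depend on $y$. This means that all $\phi_\nu$ coincide with one polynomial
$\phi(\tau)=\Lambda\tau^m+(\text{lower terms})$.

If $d=0$, it remains to solve $2yf'-f=\phi$. The operator on the left multiplies
$y^k$ by $2k-1$, and its kernel is spanned by $\sqrt y$. This gives the first
formula of the theorem.

If $d=1$, then Lemma~\ref{lem:ricci} gives $r_F=\Lambda-\phi(0)/P(0)$. So the
last Einstein equation is $\phi(0)=0$. Solving $2y\bar f'=\phi$ gives the second
formula. Theorem~\ref{th:einstein} is proved.

\begin{thebibliography}{99}

\bibitem{BKM} A.\,V.~Bolsinov, A.\,Yu.~Konyaev, V.\,S.~Matveev, Applications of
Nijenhuis geometry II: maximal pencils of multi-Hamiltonian structures of
hydrodynamic type, {\it Nonlinearity} 34 (2021).

\bibitem{BM} A.\,V.~Bolsinov, V.\,S.~Matveev, Local normal forms for
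geodesically equivalent pseudo-Riemannian metrics, {\it Trans. Amer. Math. Soc.}
367 (2015).

\bibitem{BMR} A.\,V.~Bolsinov, V.\,S.~Matveev, S.~Rosemann, Local normal forms
for c-projectively equivalent metrics and proof of the Yano--Obata conjecture in
arbitrary signature. Proof of the projective Lichnerowicz conjecture for
Lorentzian metrics, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} 54 (2021).

\bibitem{CL} W.~Chen, H.~L\"u, Kerr--Schild structure and harmonic 2-forms on
(A)dS--Kerr--NUT metrics, {\it Phys. Lett. B} 658 (2008).

\bibitem{CLP} W.~Chen, H.~L\"u, C.\,N.~Pope, General Kerr--NUT--AdS metrics in
all dimensions, {\it Class. Quantum Grav.} 23 (2006).

\bibitem{DR} W.~Dietz, R.~R\"udiger, Space-times admitting Killing--Yano tensors
I, II, {\it Proc. Roy. Soc. London A} 375 (1981) and 381 (1982).

\bibitem{FKK1} V.\,P.~Frolov, P.~Krtou\v s, D.~Kubiz\v n\'ak, Black holes,
hidden symmetries, and complete integrability, {\it Living Rev. Relativ.} 20
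(2017).

\bibitem{FKK2} V.\,P.~Frolov, P.~Krtou\v s, D.~Kubiz\v n\'ak, New metrics
admitting the principal Killing--Yano tensor, {\it Phys. Rev. D} 97 (2018).

\bibitem{HHOY} N.~Hamamoto, T.~Houri, T.~Oota, Y.~Yasui, Kerr--NUT--de Sitter
curvature in all dimensions, {\it J. Phys. A} 40 (2007).

\bibitem{HOY1} T.~Houri, T.~Oota, Y.~Yasui, Closed conformal Killing--Yano
tensor and Kerr--NUT--de Sitter space-time uniqueness, {\it Phys. Lett. B} 656
(2007).

\bibitem{HOY2} T.~Houri, T.~Oota, Y.~Yasui, Closed conformal Killing--Yano
tensor and the uniqueness of generalized Kerr--NUT--de Sitter spacetime,
{\it Class. Quantum Grav.} 26 (2009).

\bibitem{KFK} P.~Krtou\v s, V.\,P.~Frolov, D.~Kubiz\v n\'ak, Hidden symmetries
of higher-dimensional black holes and uniqueness of the Kerr--NUT--(A)dS
spacetime, {\it Phys. Rev. D} 78 (2008).

\bibitem{Tax} P.~Taxiarchis, Space-times admitting Penrose--Floyd tensors,
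{\it Gen. Relativ. Gravit.} 17 (1985).

\end{thebibliography}
\end{document}
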